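\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\gm}{\Gamma}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\med}{med}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[A characterization of partial expansions]
{Partial expansions of Lipschitz domains: a characterization and its consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, in every dimension, the parts of the boundary along
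which a Lipschitz domain can be expanded so that the added piece and
the enlarged domain are both Lipschitz. In three dimensions every
Lipschitz dissection of the boundary qualifies, which removes the
piecewise $C^1$ hypothesis of Gopalakrishnan and Qiu. The corresponding
statement is false in every dimension $n\ge4$. In three dimensions the
interface between the two boundary parts can even be fractal. The
supremum of its Hausdorff dimension equals the exponent in Loh's
problem on $2$-increasing sequences of triples, and so lies in
$[3/2,2)$. As applications we obtain a regular decomposition and a
compact embedding for mixed boundary conditions with such interfaces.
\end{abstract}

\maketitle

\section{Introduction}

Mixed boundary conditions on a non-smooth domain $\om$ are often
handled by a geometric device. Along the part $\gm$ of the boundary
that carries the essential condition, one attaches a second domain
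$\om^e$ and extends functions by zero into it. The device is most
useful when both $\om^e$ and $\tilde\om=\om\cup\gm\cup\om^e$ are
Lipschitz, since extension operators and regular potentials are then
available on each. (Throughout, ``Lipschitz'' refers to local graphs.)

Gopalakrishnan and Qiu~\cite{GQ} proved that such an expansion exists
when $\om\subset\R^3$ and the interface $\Pi$ between $\gm$ and the
rest of the boundary is a piecewise $C^1$ curve. Later work has gone
around the question in two ways. Licht~\cite{Licht19} attaches a bulge
in the setting of weakly Lipschitz domains~\cite{GMM}, where only
bi-Lipschitz charts are required. Bauer, Pauly and
Schomburg~\cite{BPS,PS} take extendability as a hypothesis and reach
general domains by localization. In all these works $\Pi$ is a
Lipschitz manifold.

We give a necessary and sufficient condition for an expansion to exist
in $\R^n$. It asks for two continuous vector fields on $\Pi$ that move
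the two boundary parts away from $\om$ and from each other. We then use
it to settle two questions. The first is whether Lipschitz regularity
of the dissection is enough: it is for $n\le3$, and it is not for any
$n\ge4$. The second is how large $\Pi$ can be in $\R^3$. Here the answer
is given exactly by a combinatorial exponent studied by Loh~\cite{Loh}
and by Gowers and Long~\cite{GL}. As in~\cite{GQ}, we rely on the cone
property and on patching directions by partitions of
unity~\cite{Grisvard,HMT}. However, we obtain $\om^e$ as a superlevel
set rather than by transporting $\gm$.

As applications, we extend the regular decomposition of~\cite{GQ}, and
the compact embedding that follows from it, to all pairs $(\om,\gm)$
that admit an expansion. These include pairs whose interface has
Hausdorff dimension greater than one, which lie outside the setting
of~\cite{BPS,GMM,Licht19,PS}.

Section~\ref{sec:results} contains the assumptions and the three main
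theorems, and Section~\ref{sec:appl} the applications. The theorems are
proved in Sections~\ref{sec:char}, \ref{sec:lip} and~\ref{sec:dim}.

\section{Expansion along a part of the boundary}\label{sec:results}

We work in $\R^n$ with $n\ge2$. The open ball of radius $r$ about $x$
is $B(x,r)$, and $e_1,\dots,e_n$ is the standard basis.

\subsection{Geometrical setting}

\begin{definition}
An open set $D$ is \emph{Lipschitz near $p\in\partial D$ in the
direction $u\ne0$} if, in orthonormal coordinates centered at $p$ whose
last axis points along $u$, it coincides near $p$ with
$\{x_n>\zeta(x_1,\dots,x_{n-1})\}$ for a Lipschitz function $\zeta$.
A \emph{Lipschitz domain} is a nonempty proper open set with compact
boundary that is Lipschitz near each of its boundary points. As
in~\cite{GQ}, connectedness is not required.
\end{definition}

\begin{assumption}\label{asm}
The set $\om$ is a Lipschitz domain, and
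$\partial\om=\gm\cup\Pi\cup\gm'$ is a disjoint union in which $\gm$ and
$\gm'$ are nonempty, relatively open, and have $\Pi$ as their common
relative boundary.
\end{assumption}

This assumption is in force throughout. It imposes no regularity
on~$\Pi$.

\begin{definition}[Expansion]
An \emph{expansion of $\om$ along $\gm$} is a Lipschitz domain $\om^e$
such that
\[
\om\cap\om^e=\emptyset,\qquad \partial\om\cap\partial\om^e=\gm\cup\Pi,
\]
and $\tilde\om=\om\cup\gm\cup\om^e$ is a Lipschitz domain. If one
exists, we call $(\om,\gm)$ \emph{expandable}.
\end{definition}

\begin{definition}[Lipschitz dissection, cf.~\cite{McLean}]
A vector $v\neq0$ is a \emph{chart direction} at $p\in\Pi$ if there are
orthonormal coordinates centered at $p$, with last axis along $v$, and
Lipschitz functions $\zeta,\rho$ such that near $p$
\[
\om=\{x_n<\zeta(x_1,\dots,x_{n-1})\},\qquad
\gm=\{x\in\partial\om:\ x_{n-1}>\rho(x_1,\dots,x_{n-2})\}.
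\]
The dissection of $\partial\om$ is \emph{Lipschitz} if every $p\in\Pi$
has a chart direction.
\end{definition}

The hypothesis of~\cite{GQ} is that $n=3$, the dissection is Lipschitz,
and $\Pi$ is piecewise $C^1$. We replace it by the following notion.

\begin{definition}[Separating pair]
A pair of vectors $(b,c)$ \emph{separates at} $p\in\Pi$ if there is
$\delta>0$ such that
\begin{gather}
\dist(x+sb,\om)\ge\delta s,\qquad \dist(y+tc,\om)\ge\delta t,
\label{eq:S1}\\
|(x+sb)-(y+tc)|\ge\delta(s+t)
\label{eq:S2}
\end{gather}
for all $x\in\ov\gm\cap B(p,\delta)$, $y\in\ov{\gm'}\cap B(p,\delta)$
and $s,t\in[0,\delta]$.
\end{definition}

This condition is open in $(p,b,c)$: it survives, with constant
$\delta/2$, when each of the three is moved by at most $\delta/2$.

\subsection{Main results}

\begin{theorem}[Characterization of expandable pairs]\label{thm:char}
The pair $(\om,\gm)$ is expandable if and only if there are continuous
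maps $b,c:\Pi\to\R^n$ such that $(b(p),c(p))$ separates at every
$p\in\Pi$. In that case $\om^e$ can be chosen inside any prescribed
neighborhood of $\ov\gm$, and such that
$\partial\om^e\setminus\ov\gm$ is a $C^\infty$ hypersurface.
\end{theorem}

In particular, $(\om,\gm)$ is expandable if and only if $(\om,\gm')$
is.

\begin{theorem}[Lipschitz dissections]\label{thm:lip}
\leavevmode
\begin{enumerate}
\item[(a)] If $n\le3$ and the dissection is Lipschitz, then $(\om,\gm)$
is expandable.
\item[(b)] For any $n$, a Lipschitz dissection is expandable provided
that, near each point of $\Pi$ with finitely many exceptions, either
$\Pi$ is a $C^1$ submanifold of dimension $n-2$ or $\partial\om$ is
$C^1$.
\item[(c)] If $\partial\om$ is $C^1$ near $\Pi$, then $(\om,\gm)$ is
expandable if and only if the dissection is Lipschitz.
\item[(d)] For every $n\ge4$ there is a bounded Lipschitz domain in
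$\R^n$ with a Lipschitz dissection that is not expandable.
\end{enumerate}
\end{theorem}

Each of (a) and (b) contains the main theorem of~\cite{GQ}. In~(d) a
separating pair exists at every single point of $\Pi$, so continuity
cannot be dropped from Theorem~\ref{thm:char}.

By~(c), a snowflake drawn on a flat face has no expansion. When
$\partial\om$ is itself rough, however, fractal interfaces do occur.
For $x,y\in\R^3$ write $x<_2y$ if $x_i<y_i$ for at least two
indices~$i$. A sequence $p_1,\dots,p_N$ is \emph{$2$-increasing} if
$p_l<_2p_{l'}$ whenever $l<l'$. Let $L(m)$ be the greatest length of
such a sequence in $\{1,\dots,m\}^3$, and put
\[
\alpha=\limsup_{m\to\infty}\frac{\log L(m)}{\log m}.
\]
It is known that $L(m)\ge m^{3/2}$ when $m$ is a square, and that
$L(m)\le m^{2-\eps}$ for an absolute $\eps>0$; see \cite{Loh}
and~\cite[Section~1]{GL}. Thus $3/2\le\alpha<2$. The value $\alpha=3/2$
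is conjectured in~\cite{GL}.

\begin{theorem}[Size of the interface]\label{thm:dim}
Let $n=3$. For every expandable pair, the upper box dimension of $\Pi$,
and hence its Hausdorff dimension, is at most $\alpha$. For every
$s<\alpha$ there is an expandable pair, with $\om$ bounded, for which
$\Pi$ has Hausdorff dimension greater than~$s$.
\end{theorem}

So interfaces of dimension greater than any given $s<3/2$ occur, while
the dimension stays below a constant smaller than $2$ that does not
depend on any Lipschitz constants.

\section{Applications}\label{sec:appl}

In this section $\om$ is bounded and $1\le k\le n$. Let $H_\gm^k(d)$ be
the space of $k$-forms $u\in L^2(\om)$ with $du\in L^2(\om)$ whose zero
extensions satisfy $d\tilde u=\widetilde{du}$ in
$\R^n\setminus\ov{\gm'}$. Let $H^k_{\gm'}(d^*)$ be the space of
$k$-forms $u\in L^2(\om)$ with $d^*u\in L^2(\om)$ such that
\begin{equation}\label{eq:ibp}
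(u,d\varphi)_\om=(d^*u,\varphi)_\om
\end{equation}
for all smooth $\varphi$ with compact support in
$\R^n\setminus\ov\gm$. Both spaces carry their graph norms. For $n=3$,
the cases $k=1,2$ of $H^k_\gm(d)$ are the spaces $H(\mathrm{curl})$ and
$H(\mathrm{div})$ with vanishing tangential or normal trace on~$\gm$.

We use Stein's extension operator~\cite{Stein} and the following
result.

\begin{theorem}[Costabel and McIntosh {\cite[Theorem~4.6]{CM}}]
\label{thm:CM}
On a bounded Lipschitz domain $D$ there are linear operators $R$ and
$S$ on differential forms such that $u=dRu+R\,du+Su$, and such that
$R:H^s(D)\to H^{s+1}(D)$ and $S:H^s(D)\to C^\infty(\ov D)$ are
continuous for every real $s$.
\end{theorem}

A disconnected $D$ has finitely many components, with disjoint
closures, and the theorem is applied to each.

\subsection{A regular decomposition}

The proof below follows the plan of~\cite[Section~3.1]{GQ}, with
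Theorem~\ref{thm:CM} taking the place of the topological hypothesis
made there. The step that extends a form through its regular
decomposition also appears in~\cite{Licht26}.

\begin{theorem}\label{thm:dec}
Suppose $(\om,\gm)$ is expandable. Then every $u\in H^k_\gm(d)$ can be
written as $u=d\varphi+z$, where all components of $\varphi$ and $z$
lie in $H^1(\om)$ and have zero trace on $\gm$. The maps
$u\mapsto\varphi$ and $u\mapsto z$ are linear and bounded.
\end{theorem}

\begin{proof}
Choose a bounded expansion $\om^e$. Since $\tilde\om$ does not meet
$\ov{\gm'}$, the zero extension $\tilde u$ has
$d\tilde u\in L^2(\tilde\om)$. Theorem~\ref{thm:CM} on $\tilde\om$
gives $\tilde u=d\psi+\theta$, with $\psi=R\tilde u$ and
$\theta=R\,d\tilde u+S\tilde u$ in $H^1(\tilde\om)$. On $\om^e$ we have
$d\psi=-\theta$. So the operators $R^e,S^e$ of $\om^e$ give
$\psi=d\psi_1+\psi_2$ there, with $\psi_1=R^e\psi$ and
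$\psi_2=S^e\psi-R^e\theta$ in $H^2(\om^e)$.

Let $\mathcal E$ be Stein's extension from $\om^e$, applied
componentwise, and put
\[
\varphi=\psi-d\mathcal E\psi_1-\mathcal E\psi_2,\qquad
z=\theta+d\mathcal E\psi_2 .
\]
These forms lie in $H^1(\tilde\om)$, vanish on $\om^e$, and satisfy
$\tilde u=d\varphi+z$. Their restrictions to $\om$ have the stated
properties.
\end{proof}

\subsection{A compact embedding}

Compactness follows by the argument of~\cite[Section~2.4]{PS}.

\begin{corollary}\label{cor:cpt}
If $(\om,\gm)$ is expandable, then
$H^k_\gm(d)\cap H^k_{\gm'}(d^*)$ embeds compactly in $L^2(\om)$.
\end{corollary}

\begin{proof}
The form $\varphi$ above extends from $\tilde\om$ to an element of
$H^1(\R^n)$ that vanishes on the Lipschitz domain $\om^e$. It is
therefore an $H^1$ limit of smooth forms with compact support in
$\R^n\setminus\ov{\om^e}$ (see \cite[Theorem~3.29]{McLean}). Hence
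\eqref{eq:ibp} holds for it, and
$\|u\|^2=(d^*u,\varphi)_\om+(u,z)_\om$. Given a bounded sequence $u_j$,
Rellich's theorem yields a subsequence along which $\varphi_j$ and
$z_j$ converge in $L^2(\om)$. The identity, applied to $u_i-u_j$, shows
that this subsequence is Cauchy in $L^2(\om)$.
\end{proof}

\begin{remark}[\emph{Fractal interfaces}]
For Lipschitz dissections, Theorem~\ref{thm:dec} and
Corollary~\ref{cor:cpt} are known by localization~\cite{BPS,PS}. The
new point is that they also hold for the pairs of
Theorem~\ref{thm:dim}, whose interfaces cannot be flattened by
bi-Lipschitz charts.
\end{remark}

\section{Proof of Theorem~\ref{thm:char}}\label{sec:char}

Call a vector $u$ \emph{inward} for an open set $D$ at
$p\in\partial D$ if there is $\delta>0$ such that
\[
B(x+tu,\delta t)\subset D\qquad
\text{for all }x\in\ov D\cap B(p,\delta)\text{ and }0<t\le\delta .
\]
Call $u$ \emph{outward} if $-u$ is inward. We use the standard cone
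criterion (see \cite[Theorem~1.2.2.2]{Grisvard} and
\cite[Section~4]{GQ}): $D$ is Lipschitz near $p$ in the direction $u$
if and only if $u$ is inward at $p$. In that case $-u$ is inward for
$\R^n\setminus\ov D$.

The definition shows at once that being inward is an open condition on
$(p,u)$, that the inward vectors at $p$ form a convex cone, and that
$C^1$ diffeomorphisms carry inward vectors to inward vectors. By a
partition of unity, every Lipschitz domain has a continuous inward
field on its boundary.

\begin{lemma}[Necessity]\label{lem:nec}
Let $\om^e$ be an expansion. Then $D_1=\om$, $D_2=\om^e$ and
$D_3=\R^n\setminus\ov{\tilde\om}$ are disjoint Lipschitz domains whose
closures cover $\R^n$, with $\ov\gm\subset\partial D_2$ and
$\ov{\gm'}\subset\partial D_3$. If $b$ and $c$ are inward at $p\in\Pi$
for $D_2$ and $D_3$ respectively, then $(b,c)$ separates at $p$.
\end{lemma}

\begin{proof}
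We have $\partial\om\cap\ov{\om^e}=\ov\gm$. So $\tilde\om$ coincides
with $\om$ near each point of $\gm'$, and
$\ov{\gm'}\subset\partial\tilde\om=\partial D_3$. The other assertions
about the $D_i$ are clear. For $x\in\ov\gm$ and $y\in\ov{\gm'}$ near
$p$ and small $s,t\ge0$, the balls $B(x+sb,\delta s)$ and
$B(y+tc,\delta t)$ lie in $D_2$ and $D_3$, and their centers lie in
$\ov{D_2}$ and $\ov{D_3}$. This gives \eqref{eq:S1} and~\eqref{eq:S2}.
\end{proof}

For the converse, we construct a function that cuts $\gm$ out of
$\partial\om$, increases along $b$, and decreases along $c$. We say
that $f$ \emph{has the correct signs} on a set $U$ if it is positive on
$\gm\cap U$, zero on $\Pi\cap U$, and negative on $\gm'\cap U$.

\begin{lemma}[Local defining function]\label{lem:local}
Suppose $(b,c)$ separates at $p$ with constant $\delta$. Then there are
$r>0$ and a Lipschitz function $f_p$ on $\R^n$, with the correct signs
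on $B(p,r)$, such that $\partial_uf_p\ge\delta/4$ a.e.\ for every $u$
within $\delta/4$ of $b$ or of $-c$.
\end{lemma}

\begin{proof}
Consider the convex cone
\[
K=\{sb'-tc':\ s,t\ge0,\ |b'-b|\le\delta/2,\ |c'-c|\le\delta/2\}.
\]
Taking $x=y=p$ in \eqref{eq:S2} and scaling, we find
$|sb'-tc'|\ge\delta(s+t)/2$. In particular $K$ is closed. Let
$r=\min(\delta/2,\delta^2/4)$, and define the closed sets
\[
E=\bigl(\ov\gm\cap\ov{B(p,r)}\bigr)+K,\qquad
E'=\bigl(\ov{\gm'}\cap\ov{B(p,r)}\bigr)-K .
\]

Suppose $x+k=y-k'$ is a point of $E\cap E'$. Then $y-x=k+k'=sb'-tc'$,
where $s$ and $t$ are the sums of the corresponding coefficients of $k$
and $k'$. We have $s+t\le4r/\delta\le\delta$, so \eqref{eq:S2} gives
\[
\delta(s+t)\le|s(b-b')-t(c-c')|\le\delta(s+t)/2 .
\]
Thus $k=k'=0$ and $x=y$. This proves $E\cap E'\subset\Pi$, and so
\[
f_p=\dist(\cdot,E')-\dist(\cdot,E)
\]
has the correct signs on $B(p,r)$.

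For $u$ as in the statement, $B(u,\delta/4)\subset K$. If $e\in E$ is
nearest to $z$, then $B(e+tu,\delta t/4)\subset E$ for $t>0$, whence
\[
\dist(z+tu,E)\le\max\{\dist(z,E)-\delta t/4,\,0\}.
\]
So $\partial_u\dist(\cdot,E)$ is a.e.\ nonpositive, and is at most
$-\delta/4$ a.e.\ outside $E$. The same holds for $E'$ with $-u$ in
place of $u$. Since $E\cap E'\subset\partial\om$ is a null set, the
lemma follows.
\end{proof}

\begin{lemma}[Global defining function]\label{lem:global}
Let $b,c$ be as in Theorem~\ref{thm:char}. There is a bounded Lipschitz
function $f$, smooth on $\R^n\setminus\Pi$ and with the correct signs
on $\R^n$, such that each $q\in\Pi$ has a $\delta>0$ with
\begin{equation}\label{eq:mono}
\partial_uf\ge\delta\ \text{ on }B(q,\delta)\setminus\Pi
\quad\text{for all $u$ within $\delta$ of $b(q)$ or of $-c(q)$.}
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:local} at each point of $\Pi$. By compactness we
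obtain points $p_i$, constants $\delta_i$, functions $f_i$, and balls
$U_i$ about $p_i$ covering $\Pi$, for $i=1,\dots,N$. We take the balls
so small that $f_i$ has the correct signs on $U_i$, and that $b,c$
differ from $b(p_i),c(p_i)$ by less than $\delta_i/4$ on $\Pi\cap U_i$.
Choose nonnegative $\psi_i\in C_c^\infty(U_i)$ such that
$\psi_0=1-\sum_{i\ge1}\psi_i$ is nonnegative and vanishes near $\Pi$.
With $f_0=\dist(\cdot,\ov{\gm'})-\dist(\cdot,\ov\gm)$, the function
$F=\sum_{i\ge0}\psi_if_i$ is bounded and Lipschitz, and has the correct
signs.

Let $q\in\Pi$, and let $u$ be $b(q)$ or $-c(q)$. Near $q$ only indices
$i\ge1$ with $q\in\supp\psi_i$ contribute to $F$, and $f_i(q)=0$ for
these. Hence, a.e.\ in a small neighborhood of $q$,
\begin{equation}\label{eq:F}
\partial_uF=\sum\psi_i\,\partial_uf_i+\sum f_i\,\partial_u\psi_i
\ge\min_i\delta_i/8 .
\end{equation}

It remains to smooth $F$ away from $\Pi$, which we do in the usual way.
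Let $\varrho=\min(1,\dist(\cdot,\Pi))$. Let $(\chi_j)_{j\ge1}$ be a
locally finite smooth partition of unity on $\R^n\setminus\Pi$ with
compact supports. Let $F_j$ be a mollification of $F$ whose radius is
so small that, on $\supp\chi_j$, the radius is less than $\varrho$, we
have
\[
|F_j-F|\,(1+|\nabla\chi_j|)\le2^{-j}\varrho,
\]
and $F_j$ has the correct signs. Set $f=\sum\chi_jF_j$ off $\Pi$ and
$f=0$ on $\Pi$. Then $f$ has the correct signs, and $|f-F|\le\varrho$,
so $f$ is bounded and continuous. Off $\Pi$,
\[
\nabla f=\sum\chi_j\nabla F_j+\sum(F_j-F)\nabla\chi_j .
\]
At a point $z$, the first sum is a weighted average of $\nabla F$ over
$B(z,\varrho(z))$, and the second has norm at most $\varrho(z)$. So
$\nabla f$ is bounded off $\Pi$. As $f$ is continuous and vanishes on
$\Pi$, it is Lipschitz. The same formula and \eqref{eq:F} bound
$\partial_uf$ below by a positive constant near $q$. Since $\nabla f$
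is bounded, such a bound persists for nearby directions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Necessity follows from Lemma~\ref{lem:nec}, with $b$ and $c$ continuous
inward fields of $D_2$ and $D_3$. For sufficiency, let $f$ be as in
Lemma~\ref{lem:global} and let $O$ be an open neighborhood of $\ov\gm$.

\emph{Step 1. Cutting off.} By \eqref{eq:mono}, $\Pi$ has an open
neighborhood $W$ such that $\nabla f\ne0$ on $W\setminus\Pi$. Also
$f\ne0$ on the compact set $\partial\om\setminus W$, and $f<0$ on the
compact set $\partial\om\setminus O$. So there is $\eta>0$ such that,
within distance $\eta$ of $\partial\om$, the zeros of $f$ lie in $W$
and the set $\{f\ge0\}$ lies in $O$.

Choose a smooth $\kappa:\R^n\to[0,1]$ that equals $0$ where
$\dist(\cdot,\om)\le\eta/2$ and $1$ where $\dist(\cdot,\om)\ge\eta$. By
Sard's theorem, $f/\kappa$ has a regular value $\lambda>\sup f$ on
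$\{\kappa>0\}$. Put $\hat f=f-\lambda\kappa$. Then $\hat f=f$ near
$\ov\om$, and $\{\hat f\ge0\}\setminus\om$ is a compact subset of $O$.
Moreover, $\nabla\hat f\ne0$ on
\[
\Sigma=\{\hat f=0\}\setminus\ov\om .
\]
Where $\kappa>0$, this holds by the choice of $\lambda$. Where
$\kappa=0$, we have $\nabla\kappa=0$ and the point lies in
$W\setminus\Pi$.

\emph{Step 2. The domains.} Define
\[
\om^e=\{\hat f>0\}\setminus\ov\om,\qquad
D=\{\hat f<0\}\setminus\ov\om .
\]
Every point of $\partial\om$ is a limit of points outside $\ov\om$, and
$\Pi\subset\ov\gm\cap\ov{\gm'}$. Together with Step~1, this gives
\[
\ov{\om^e}=\{\hat f\ge0\}\setminus\om,\qquad
\ov D=\{\hat f\le0\}\setminus\om .
\]
Consequently
\[
\partial\om^e=\ov\gm\cup\Sigma,\qquad
\partial D=\ov{\gm'}\cup\Sigma,\qquad
\R^n\setminus\ov D=\om\cup\gm\cup\om^e .
\]
Both boundaries are compact, and
$\partial\om\cap\partial\om^e=\ov\gm$. It thus suffices to prove that
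$\om^e$ and $D$ are Lipschitz near their boundary points. They are
smooth near $\Sigma$. Near $\gm$ and $\gm'$ respectively, they coincide
with the exterior of $\om$. Only the points of $\Pi$ remain.

\emph{Step 3. The interface.} We show that $b(p)$ is inward for $\om^e$
at $p\in\Pi$. Let $\eps>0$ be small, let
$z\in\ov{\om^e}\cap B(p,\eps)$, and consider the open set
\[
V=\{z+tu:\ 0<t<\eps,\ |u-b(p)|<\eps\}.
\]
It lies in the region where $\hat f=f$. Since $f(z)\ge0$ and $f$ is
Lipschitz, \eqref{eq:mono} gives $f>0$ on $V$.

Suppose that a point $z+tu$ of $V$ lies in $\om$. As $z\notin\om$,
there is $s\in[0,t)$ with $x=z+su\in\partial\om$. Then $f(x)\ge0$, so
$x\in\ov\gm$. By \eqref{eq:S1}, the point $z+tu=x+(t-s)u$ has positive
distance from $\om$, a contradiction. Hence $V$ misses $\om$. Being
open, it misses $\ov\om$, and so $V\subset\om^e$. This proves that
$b(p)$ is inward.

The same argument, applied to $-f$ and $\gm'$, shows that $c(p)$ is
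inward for $D$. The cone criterion completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:lip}}\label{sec:lip}

In this section ``outward'' refers to $\om$. If $v$ is outward at $p$,
then for some $\delta>0$,
\begin{equation}\label{eq:trans}
|y-x-sv|\ge\delta|s|\qquad
\text{for all }x,y\in\partial\om\cap B(p,\delta)\text{ and }s\in\R .
\end{equation}
For small $|s|$ this follows from the definition, and for the remaining
$s$ it follows by shrinking the ball. The constant can be taken uniform
over a compact set of outward vectors at $p$.

\subsection{Fields of chart directions}

We call $(v,w)$ a \emph{frame} at $p\in\Pi$ if $v$ is outward at $p$
and, for some $\delta>0$,
\begin{equation}\label{eq:frame}
|y-x-sv-tw|\ge\delta(|s|+t)
\end{equation}
for all $x\in\ov\gm\cap B(p,\delta)$, $y\in\ov{\gm'}\cap B(p,\delta)$,
$s\in\R$ and $t\ge0$. This is an open condition on $(p,v,w)$.

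\begin{lemma}[Frames and charts]\label{lem:frame}
Let $v$ be outward at $p\in\Pi$, and let $\pi$ be the orthogonal
projection onto $v^\perp$. The set of $w$ for which $(v,w)$ is a frame
at $p$ is convex, and it is nonempty exactly when $v$ is a chart
direction. The latter holds whenever the part of $\Pi$ near $p$
projects onto a Lipschitz graph in $v^\perp$.
\end{lemma}

\begin{proof}
For a small neighborhood $U$ of $p$, the map $\pi$ takes
$\partial\om\cap U$ homeomorphically onto an open subset of $v^\perp$.
Let $G=\pi(\gm\cap U)$. Near $\pi p$, the closure of $G$ and the
complement of $G$ are the images of $\ov\gm$ and $\ov{\gm'}$. Since
\[
\min_{s\in\R}|y-x-sv-tw|=|\pi y-\pi x-t\,\pi w|,
\]
the vector $\pi w$ is inward for $G$ at $\pi p$ if and only if
\eqref{eq:frame} holds with $\delta t$ on the right-hand side. (Large
$t$ are again handled by shrinking the ball.) By \eqref{eq:trans}, the
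left-hand side of \eqref{eq:frame} is also at least $\delta|s|-t|w|$.
So this weaker inequality implies \eqref{eq:frame} with a smaller
constant. The first two assertions now follow from the cone criterion
for $G$.

For the last one, work in a small box about $\pi p$. The two sides of
the graph are connected and miss $\pi(\Pi\cap U)$, so each lies in $G$
or in $\pi(\gm'\cap U)$. Both of these sets accumulate at $\pi p$.
Hence $G$ is exactly one of the sides.
\end{proof}

\begin{lemma}[Patching]\label{lem:patch}
Suppose the dissection is Lipschitz, and the chart directions at $p$
form a convex set for all but finitely many $p\in\Pi$. Then $(\om,\gm)$
is expandable.
\end{lemma}

\begin{proof}
Cover $\Pi$ by finitely many open sets, each having one vector that is
a chart direction at all of its points in $\Pi$. We can arrange that
each exceptional point lies in only one set. A partition of unity then
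gives a continuous field $v$ of chart directions.

For each $p$ choose $w_p$ such that $(v(p),w_p)$ is a frame at $p$. By
openness, $(v(q),w_p)$ is a frame at all $q\in\Pi$ near $p$. A second
partition of unity and Lemma~\ref{lem:frame} give a continuous field of
frames $(v,w)$.

For small $\eps>0$, the fields $b=v+\eps w$ and $c=v-\eps w$ are
outward on all of $\Pi$, which gives \eqref{eq:S1}. Since
$sb-tc=(s-t)v+\eps(s+t)w$, inequality \eqref{eq:frame} gives
\eqref{eq:S2}. Now apply Theorem~\ref{thm:char}.
\end{proof}

The next lemma is where the dimension enters.

\begin{lemma}[Convexity in three dimensions]\label{lem:convex}
If $n=3$, the chart directions at any $p\in\Pi$ form a convex set.
\end{lemma}

\begin{proof}
Let $v_0,v_1$ be chart directions, and let
$v=\lambda_0v_0+\lambda_1v_1$ with $\lambda_0,\lambda_1>0$. Then $v$ is
outward. We may assume that $v_0,v_1$ are linearly independent. Near
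$p$, the set $\Pi$ is a simple arc with $p$ in its interior, and we
orient it. Let $T$ be the set of limits of unit vectors $(y-x)/|y-x|$,
where $x,y\in\Pi$ tend to $p$ and $x$ precedes $y$.

Let $\xi_i$ be the first coordinate functional of the chart belonging
to $v_i$. Then $\xi_i(v_i)=0$, and $|\xi_i(y-x)|\ge\delta|y-x|$ on the
arc. In particular $\xi_i$ is monotone along the arc, so after a change
of sign $\xi_i>0$ on $T$. We claim that there is a linear functional
$\xi$ with $\xi(v)=0$ that does not vanish anywhere on $T$.

\emph{Case 1: $\xi_0(v_1)\,\xi_1(v_0)\le0$.} There are $a_0,a_1\ge0$,
not both zero, with
$a_0\lambda_1\xi_0(v_1)+a_1\lambda_0\xi_1(v_0)=0$. Take
$\xi=a_0\xi_0+a_1\xi_1$.

\emph{Case 2: $\xi_0(v_1)\,\xi_1(v_0)>0$.} Take $\xi$ with kernel
$\operatorname{span}(v_0,v_1)$. Suppose $\tau=a_0v_0+a_1v_1$ lies in
$T$. Then $a_1\xi_0(v_1)=\xi_0(\tau)>0$ and
$a_0\xi_1(v_0)=\xi_1(\tau)>0$, so $a_0$ and $a_1$ have the same sign.
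Hence $\tau$ or $-\tau$ is outward. This contradicts \eqref{eq:trans},
because $\tau$ is a limit of chord directions of $\partial\om$.

The claim gives $|\xi(y-x)|\ge\delta'|y-x|$ for $x,y\in\Pi$ near $p$.
Choose coordinates with $x_3$ along $v$ and $x_1$ proportional to
$\xi$. The arc is then a Lipschitz graph over an interval of the
$x_1$-axis about the origin, and so is its projection along $v$. By
Lemma~\ref{lem:frame}, $v$ is a chart direction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}(a)--(c)]
For $n=2$ the set $\Pi$ is finite, and for $n=3$ we have
Lemma~\ref{lem:convex}. So (a) follows from Lemma~\ref{lem:patch}.

For (b), it suffices to show that every outward $v$ is a chart
direction at a non-exceptional point $p$. Suppose $\Pi$ is $C^1$ near
$p$. By \eqref{eq:trans}, $v$ is not tangent to $\Pi$. So $\Pi$
projects locally onto a $C^1$ hypersurface of $v^\perp$, and
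Lemma~\ref{lem:frame} applies. Suppose instead that $\partial\om$ is
$C^1$ near $p$. Then the projections of $\gm$ along $v$ and along a
given chart direction differ by a $C^1$ diffeomorphism. The first
therefore has an inward vector, because the second does.

One implication of (c) is contained in (b). For the other, let $(b,c)$
separate at $p$. Inequality \eqref{eq:S1} with $x=y=p$ shows that $b$
and $c$ have positive components along the outer normal, so both are
outward. Put $v=b+c$ and $w=b-c$. Then
\[
sv+tw=(s+t)b-(t-s)c .
\]
For $|s|\le t$, inequality \eqref{eq:frame} follows from \eqref{eq:S2},
which extends to all nonnegative coefficients on a smaller ball. For
$|s|>t$, the vector $sv+tw$ is $2s$ times a point of the segment
$[b,c]$, and \eqref{eq:frame} follows from \eqref{eq:trans}. By
Lemma~\ref{lem:frame}, $v$ is a chart direction.
\end{proof}

\subsection{The counterexample}

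Let $n\ge4$. We construct a dissection in which $e_1$ is a chart
direction at one end of a segment of $\Pi$, and $e_3$ at the other end,
but no continuous passage between them is possible.

To a map $H=(g,f):\R^n\to\R^2$ we associate its \emph{model}
\[
\om=\{g<0\},\qquad \gm=\{g=0,\ f>0\},\qquad \gm'=\{g=0,\ f<0\}.
\]
For a $2\times n$ matrix $M$, write $\nu$ and $\mu$ for its first and
second rows. Define
\begin{align*}
\OO_0&=\{M:\ \nu(e_1)>0,\ \det(Me_1,Me_2)>0\},\\
\OO_1&=\{M:\ \nu(e_3)>0,\ \det(Me_3,Me_4)>0\}.
\end{align*}
These conditions involve disjoint pairs of columns. So $\OO_0$, $\OO_1$
and $\OO_0\cap\OO_1$ are open and connected. Their intersection
contains $M_*x=(x_1+x_3,\,x_2+x_4)$.

\begin{lemma}[Linear models]\label{lem:linear}
Suppose that near $q\in\Pi$ the dissection is the model of
$x\mapsto M(x-q)$, where $M$ has rank two. If $(b,c)$ separates at $q$,
then $v=b+c$ and $w=b-c$ satisfy
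\begin{equation}\label{eq:lin}
\nu(v)>0,\qquad \det(Mv,Mw)>0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:S1}, $\nu(b)>0$ and $\nu(c)>0$. For small $\eps>0$ take
$s=\eps\nu(c)$ and $t=\eps\nu(b)$. Then $y=q+sb-tc$ lies on
$\partial\om$. By \eqref{eq:S2} with $x=q$, it does not lie in
$\ov{\gm'}$. Hence
$0<\mu(sb-tc)=\eps\det(Mc,Mb)=\frac\eps2\det(Mv,Mw)$.
\end{proof}

\begin{lemma}[A finite obstruction]\label{lem:finite}
There are $M_1,\dots,M_J\in\OO_0\cap\OO_1$ such that no pair $(v,w)$
with $v_1=v_3$ satisfies \eqref{eq:lin} for all of them.
\end{lemma}

\begin{proof}
A pair satisfying \eqref{eq:lin} is linearly independent, and the
Gram--Schmidt process preserves both \eqref{eq:lin} and the equation
$v_1=v_3$. So we may restrict attention to the compact set of
orthonormal pairs with $v_1=v_3$. By compactness, it is enough to find,
for each such pair, one $M\in\OO_0\cap\OO_1$ with $\nu(v)<0$ or
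$\det(Mv,Mw)<0$. Suppose there is none.

Every $\nu$ with $\nu_1,\nu_3>0$ is the first row of a matrix in
$\OO_0\cap\OO_1$, as one sees by taking $\mu(x)=x_2+x_4$. So
$\nu(v)\ge0$ for all these $\nu$, which forces $v=(e_1+e_3)/\sqrt2$.

Now take $\nu_1=\nu_3=1$ and $\mu_1=-\mu_3=\sigma$, where
$\sigma=\pm1$, and let the other entries of $\mu$ be arbitrary. The
conditions for $M\in\OO_0\cap\OO_1$ read $\mu_2-\sigma\nu_2>0$ and
$\mu_4+\sigma\nu_4>0$, and they can be met by the choice of $\nu_2$ and
$\nu_4$. As $\det(Mv,Mw)=\sqrt2\,\mu(w)$, we get $\mu(w)\ge0$ for all
such $\mu$. This forces $w_j=0$ for $j\ne1,3$, and $w_1=w_3$. So $w$ is
parallel to $v$, a contradiction.
\end{proof}

We insert these models by the familiar device of varying a linear map
slowly in $\log|x|$.

\begin{lemma}[Insertion]\label{lem:slow}
Let $\OO$ be a connected open set of matrices containing $M_*$ and $M$.
There is a smooth map $H_M:\R^n\to\R^2$ that equals $Mx$ near the
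origin and $M_*x$ for $|x|\ge1/2$, and whose derivative takes values in
a compact subset of $\OO$.
\end{lemma}

\begin{proof}
Take a smooth path $P:\R\to\OO$ with $P(\tau)=M$ for $\tau\le-2$ and
$P(\tau)=M_*$ for $\tau\ge-1$. Set $H_M(x)=P(\eps\log|x|)\,x$. Its
derivative differs from $P(\eps\log|x|)$ by at most $\eps\max|P'|$, so
any small $\eps$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}(d)]
Besides the matrices of Lemma~\ref{lem:finite}, we use
\[
M^0x=(x_1-x_3,\,x_2),\qquad M^1x=(x_3-x_1,\,x_4).
\]
Apply Lemma~\ref{lem:slow} to $M_1,\dots,M_J$ with
$\OO=\OO_0\cap\OO_1$, to $M^0$ with $\OO=\OO_0$, and to $M^1$ with
$\OO=\OO_1$.

\emph{Step 1. Construction.} Let $p_1=-p_0$ be a unit vector in
$\ker M_*$, and let $I=[p_0,p_1]$. Since $\dim\ker M_*\ge2$, we can
choose disjoint closed balls $B_j\subset B(0,2)\setminus I$, with
centers $q_j\in\ker M_*$ and radii $r_j$, that accumulate only on $I$,
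and label them by matrices as follows.
\begin{itemize}
\item For each $l\le J$, the centers of the balls labeled $M_l$
accumulate at every point of $I$.
\item For $i=0,1$, the balls labeled $M^i$ lie in $B(p_i,1/4)$ and
their centers converge to $p_i$.
\end{itemize}
Define $H(x)=r_jH_M((x-q_j)/r_j)$ on a ball $B_j$ labeled $M$, and
$H(x)=M_*x$ outside the balls. Then $H=(g,f)$ is Lipschitz, is smooth
off $I$, and vanishes on $I$.

Take a bounded smooth domain with a smooth dissection that coincides
with the model of $M_*$ in $B(0,3)$. Inside $B(0,2)$, replace it by the
model of $H$. This defines $(\om,\gm)$.

\emph{Step 2. The dissection is Lipschitz.} Each point of $B(0,2)$ has
a neighborhood that misses either all balls labeled $M^1$ or all balls
labeled $M^0$. Consider the first case, the second being symmetric.
Off $I$, the derivative $DH$ then lies in a compact subset of $\OO_0$.
Since $\partial_1g\ge\delta>0$ a.e., the set $\{g<0\}$ is locally of
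the form $\{x_1<\zeta(x')\}$, where $x'=(x_2,\dots,x_n)$ and $\zeta$ is
Lipschitz. The function $h(x')=f(\zeta(x'),x')$ is Lipschitz. Outside
the projection of $I$, which is a null set, implicit differentiation
gives
\[
\partial_2h=\det(\partial_1H,\partial_2H)/\partial_1g\ge\delta'>0 .
\]
So $\{h>0\}$ is locally the region above a Lipschitz graph in the
$x_2$-direction. Thus $\om$ is Lipschitz, Assumption~\ref{asm} holds,
and every point of $\Pi$ has a chart direction.

\emph{Step 3. There is no expansion.} Otherwise,
Theorem~\ref{thm:char} gives continuous separating fields $b,c$ on
$\Pi\supset I$. Put $v=b+c$ and $w=b-c$. For $p\in I$, the pair
$(b(p),c(p))$ also separates at all centers $q_j$ close to $p$. By
Lemma~\ref{lem:linear}, $(v(p),w(p))$ satisfies \eqref{eq:lin} for
$M_1,\dots,M_J$. Hence $v_1\ne v_3$ everywhere on $I$. But the same
lemma, applied to $M^0$ and $M^1$, gives $v_1>v_3$ at $p_0$ and
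$v_1<v_3$ at $p_1$. This contradicts the continuity of~$v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dim}}\label{sec:dim}

Now $n=3$. We first show that $\Pi$ is locally ordered by $<_2$. We
then show that every $2$-increasing sequence generates a self-similar
subset of some interface.

\subsection{The upper bound}

Let $(\om,\gm)$ be expandable, let $D_1,D_2,D_3$ be as in
Lemma~\ref{lem:nec}, and let $p\in\Pi$. Then $\Pi$ lies in all three
boundaries. The inward cones at $p$ are open, so we can choose one
inward vector for each $D_i$ such that the three are linearly
independent. A linear change of variables preserves dimensions, so we
may assume that $e_i$ is inward for $D_i$. Let $\med(z)$ denote the
median of the three coordinates of $z$. Note that $x<_2y$ if and only
if $\med(y-x)>0$.

\begin{lemma}[The interface is ordered]\label{lem:order}
There are $\delta'>0$ and a neighborhood $U$ of $p$ such that
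$|\med(y-x)|\ge\delta'|y-x|$ for $x,y\in\Pi\cap U$, and such that $<_2$
is a strict linear order on $\Pi\cap U$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:nec}, we have
$|y-x-se_i+te_j|\ge\delta(s+t)$ for $i\ne j$, for $x,y\in\Pi$ near $p$,
and for small $s,t\ge0$. Ordering the coordinates of $y-x$, we can
write
\[
y-x=\med(y-x)\,(1,1,1)+se_i-te_j
\]
with $i\ne j$ and $s,t\ge0$. Hence
$\delta(s+t)\le\sqrt3\,|\med(y-x)|$, and the first assertion follows.
In particular, any two distinct points of $\Pi\cap U$ are comparable,
in exactly one direction.

It remains to exclude a cycle $x<_2y<_2z<_2x$. Each of its three steps
increases at least two coordinates, and each coordinate increases in at
most two steps. So both counts are exactly two, and after relabeling
the coordinates together with the $D_i$,
\[
x_1<y_1<z_1,\qquad y_2<z_2<x_2,\qquad z_3<x_3<y_3 .
\]
Let $w=(y_1,z_2,x_3)$. Then $w+te_2=x+se_1$ for some small $s,t>0$, and
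this point lies in $D_1$. If $w$ were in $\ov{D_2}$, the same point
would lie in $D_2$. So $w\notin\ov{D_2}$. Comparing $w$ with $y$ and
with $z$ in the same way gives $w\notin\ov{D_3}$ and
$w\notin\ov{D_1}$. This is impossible, since the three closures cover
$\R^3$.
\end{proof}

Now list an $r$-separated subset of $\Pi\cap U$ in increasing order.
From any point to any later one, two coordinates increase by at least
$\delta'r$. So the integer parts of the points $x/(\delta'r)$ form,
after a translation, a $2$-increasing sequence in $\{1,\dots,m\}^3$
with $m=\lceil C/r\rceil$, where $C$ is independent of $r$. The subset
therefore has at most $L(\lceil C/r\rceil)$ points. Finitely many such
$U$ cover $\Pi$, so its upper box dimension is at most $\alpha$.

\subsection{The lower bound}

For $\delta>0$ let $K_i=\{tu:\ t>0,\ |u-e_i|<\delta\}$. A
\emph{$\delta$-partition} is a triple $\PP=(A_1,A_2,A_3)$ of closed
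sets that cover $\R^3$ and satisfy
\begin{equation}\label{eq:part}
(A_i+K_i)\cap A_j=\emptyset\qquad\text{for }i\ne j .
\end{equation}
The open sets $D_i=\R^3\setminus\bigcup_{j\ne i}A_j$ are then disjoint,
and $A_i+K_i\subset D_i\subset A_i$. So $\ov{D_i}=A_i$, and $e_i$ is
inward for $D_i$ at every boundary point.

The notion is invariant under translations and dilations. It is also
local: a triple that agrees near each point with some
$\delta$-partition is a $\delta$-partition. To see this, subdivide a
segment from $x\in A_i$ to a point of $x+K_i$ into short pieces, and
apply the inclusion $A_i+K_i\subset D_i$ to each piece in turn.

The \emph{standard} triple $\PP^{(0)}$ is given by
$A_i^{(0)}=\{x:\ x_i=\max_jx_j\}$.

\begin{lemma}[Building block]\label{lem:block}
Let $p_1,\dots,p_N\in\{1,\dots,m\}^3$ be $2$-increasing. For some
$\delta>0$ there is a $\delta$-partition $\PP^{(1)}$ that agrees with
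$p_l+\PP^{(0)}$ on $Q_l=p_l+[-\frac14,\frac14]^3$ for every $l$, and
with $\PP^{(0)}$ outside $Q=[-12m,12m]^3$.
\end{lemma}

\begin{proof}
Let $\eps=1/(8m)$ and $\Lambda=N+1$, and put
\[
h(s)=\eps s-4N\max\{0,\,-s-\tfrac14\},\qquad
\beta(s,t)=\max\{0,\ 4m-\tfrac12\max(|s|,|t|)\}.
\]
For $\{i,j,k\}=\{1,2,3\}$ define
\begin{align*}
V_i(x)&=\max_{1\le l\le N}\bigl[\,l+h(x_j-p_{l,j})+h(x_k-p_{l,k})\,\bigr],\\
W_i^\pm(x)&=\Lambda\bigl(x_j+x_k\pm\beta(x_j,x_k)\bigr),\\
U_i&=\min\{\max\{V_i,W_i^-\},\,W_i^+\},
\end{align*}
and let $A_i^{(1)}=\{x:\ U_i(x)=\min_jU_j(x)\}$.

\emph{Step 1. The cone condition.} Each $U_i$ is Lipschitz, is
independent of $x_i$, and increases at rate at least $\eps$ in each of
the other two variables. So for $j\ne i$ the difference $U_j-U_i$
increases at rate at least $\eps$ along $e_i$. For small $\delta$, it
then increases strictly along every vector of $K_i$. This gives
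\eqref{eq:part}.

\emph{Step 2. The small cubes.} Let $x=p_l+w\in Q_l$. The term of $V_i$
with index $l$ equals $l+\eps(w_j+w_k)$, which is within $\frac1{16}$
of $l$. Every value of $h$ that occurs in $V_i(x)$ is at most
$\frac18$, so the terms with index $l'<l$ are at most $l-\frac34$. If
$l'>l$, then $p_{l'}$ exceeds $p_l$ in two coordinates, hence in at
least one of the coordinates $j,k$. There the argument of $h$ is at
most $-\frac34$, and its value is at most $-2N$. So these terms are
negative, and $V_i(x)=l+\eps(w_j+w_k)$.

Since $0<x_j,x_k\le\frac54m$, we have $\beta(x_j,x_k)>3m$. Thus
$W_i^-(x)<0$ and $W_i^+(x)>N+1$. Therefore
\[
U_i(x)=V_i(x)=l+\eps(w_1+w_2+w_3)-\eps w_i ,
\]
and $U_i$ is minimal exactly when $w_i$ is maximal.

\emph{Step 3. The exterior.} Let $x\notin Q$, say $|x_1|>12m$. We
always have $W_i^-\le U_i\le W_i^+$, and $\beta$ vanishes as soon as
one of its arguments has modulus at least $8m$. So
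\[
U_1=\Lambda(x_2+x_3+\theta),\qquad U_2=\Lambda(x_1+x_3),\qquad
U_3=\Lambda(x_1+x_2),
\]
where $|\theta|\le4m$, and $\theta=0$ unless $|x_2|,|x_3|<8m$. The
minimal $U_i$ correspond to the maximal entries of
$(x_1-\theta,x_2,x_3)$. If $\theta\ne0$, then $x_1-\theta$ has the sign
of $x_1$ and modulus greater than $8m$. So in every case the maximal
entries occupy the same positions as those of $x$.
\end{proof}

The iteration in the next lemma is a geometric counterpart of the
product of sequences used in~\cite[Section~1]{GL}.

\begin{lemma}[Iteration]\label{lem:iter}
With the same data, there is a $\delta$-partition $\PP$ that is
standard outside $Q$ and such that $A_1\cap A_2\cap A_3$ contains a
compact set $C\subset Q$ of Hausdorff dimension $\log N/\log(60m)$.
\end{lemma}

\begin{proof}
Let $T_lx=p_l+x/(60m)$. The cubes $T_lQ$ are disjoint, and each lies in
the interior of $Q_l\subset Q$. Let $C_k$ be the union of the cubes
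$T_{l_1}\cdots T_{l_k}Q$, and let $C=\bigcap_kC_k$. This self-similar
set has the stated dimension~\cite{Hutchinson}.

Define $\PP^{(k+1)}$ to be $T_l\PP^{(k)}$ on each $Q_l$, and
$\PP^{(1)}$ outside $C_1$. By induction $\PP^{(k)}$ is standard outside
$Q$, so the two prescriptions agree on $Q_l\setminus T_lQ$. By
locality, $\PP^{(k+1)}$ is a $\delta$-partition with the same $\delta$.
Induction also shows that $\PP^{(k+1)}=\PP^{(k)}$ outside $C_k$, and
that the centers of the cubes of $C_k$ lie in all three sets of
$\PP^{(k)}$.

Let $A_i$ consist of $C$ and of the points outside $C$ that lie in
$A_i^{(k)}$ for all large $k$. These sets are closed and cover $\R^3$.
Every point of $A_i$ is the limit of a sequence whose $k$th term lies
in $A_i^{(k)}$. Since the cones $K_i$ are open, a violation of
\eqref{eq:part} by $\PP$ would give a violation by some $\PP^{(k)}$.
So $\PP$ is a $\delta$-partition.
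\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The upper bound was proved above. Given $s<\alpha$, choose $m$ with
$\log L(m)/\log(60m)>s$, and apply Lemma~\ref{lem:iter} with $N=L(m)$.
The ball $B=B(0,30m)$ contains $Q$. Set
\[
\om=D_1\cap B,\qquad \om^e=D_2\cap B,\qquad
\gm=(A_1\cap A_2\cap B)\setminus A_3 .
\]
Then $\gm$ is relatively open in $\partial\om$, and
$\om\cup\gm\cup\om^e=B\setminus A_3$.

The three domains $\om$, $\om^e$ and $B\setminus A_3$ are Lipschitz.
Inside $B$ this follows from the cone criterion. Near $\partial B$,
each is the intersection of $B$ with a dihedral wedge that is invariant
under dilations. Let $p\in\partial B$ lie on the boundary of this
wedge, and let $u$ be inward for the wedge at $p$. For small $\eps>0$,
the vector $-p+\eps u$ is inward for both the wedge and the ball, hence
for their intersection.

It remains to identify the interface. Let $x\in A_1\cap A_2\cap A_3$
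and $\{i,j,k\}=\{1,2,3\}$. In a small graph neighborhood of $x$ for
$D_k$, the complement of $A_k$ is connected. It is covered by the
closed sets $A_i$ and $A_j$, and it meets both $D_i$ and $D_j$. So it
meets $A_i\cap A_j$. Hence $x$ is a limit of points of
$(A_i\cap A_j)\setminus A_k$.

Taking $k=3$, and using the standard form of $\PP$ near $\partial B$,
we obtain
\[
\ov\gm=A_1\cap A_2\cap\ov B=\partial\om\cap\partial\om^e .
\]
Put $\Pi=\ov\gm\setminus\gm$ and $\gm'=\partial\om\setminus\ov\gm$.
Then $\Pi\cap B=A_1\cap A_2\cap A_3\cap B$. Taking $k=2$ shows that
these points lie in $\ov{\gm'}$. The points of $\Pi\cap\partial B$ are
limits of points of $D_1\cap\partial B\subset\gm'$. Thus
Assumption~\ref{asm} holds and $\om^e$ is an expansion of $\om$ along
$\gm$. Since $\Pi$ contains $C$, its Hausdorff dimension exceeds $s$.
\end{proof}

\end{document}
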